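# Minimax density deconvolution for every error distribution with an exponential moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately a density can be recovered in the $\mathbb L_2$-norm from observations with additive errors of known distribution. Existing rate results prescribe the form of the error characteristic function: it decays regularly, and its zeros are absent or arranged periodically. We assume only that the errors have an exponential moment, and we determine the minimax rate over Sobolev classes of densities with polynomial tails. The rate is given by an explicit formula involving the complex zeros of the characteristic function, and one minimum distance estimator attains it for all error distributions. The upper and lower bounds agree up to a factor $n^{o(1)}$ in general, and up to logarithmic factors under a doubling condition. The formula shows that zeros near the real line can do more harm than zeros on it. For almost every triangular error density the characteristic function does not vanish on the real line, yet no finite number of moments restores the standard rate.

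## 1. Introduction

### 1.1 Problem formulation and background

We observe
$$Y_j=X_j+\epsilon_j,\qquad j=1,\dots,n,$$
where all variables on the right are independent, the $X_j$ have an unknown density $f$, and the $\epsilon_j$ have a known distribution $G$ with characteristic function $\varphi(z)=\int e^{izx}\,dG(x)$. For an estimator $\tilde f$ and a class $\mathscr F$ put
$$\mathcal R_n[\tilde f;\mathscr F]=\sup_{f\in\mathscr F}\big\{\mathbb E_f\|\tilde f-f\|_2^2\big\}^{1/2},\qquad \mathcal R_n^*[\mathscr F]=\inf_{\tilde f}\mathcal R_n[\tilde f;\mathscr F].$$
For $\alpha,p>0$ we consider the class
$$\mathscr F_{\alpha,p}=\big\{\text{densities } f:\ \|f\|_{H^\alpha}\le A,\ \ f\le Bw\big\},\qquad w(x)=(1+x^2)^{-(p+1)/2}.$$
Its members have uniformly bounded moments of every order below $p$. We assume throughout that $A\ge2\|f_0\|_{H^\alpha}$ and $B\ge 2/\int w$, where $f_0=w/\int w$.

The classical theory (Carroll and Hall, 1988; Zhang, 1990; Fan, 1991) assumes that $\varphi$ has no real zeros and decays regularly. If $|\varphi(\omega)|\asymp(1+|\omega|)^{-\gamma}$, the minimax risk has the order of the solution $\rho$ of
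$$n\rho^2=\int_{|\omega|\le\rho^{-1/\alpha}}\frac{d\omega}{|\varphi(\omega)|^2}.\tag{1.1}$$
This is the *standard rate* $n^{-\alpha/(2\alpha+2\gamma+1)}$. Uniform, triangular and many discrete errors fall outside this theory.

Devroye (1989) proved that consistent estimation is possible whenever $\varphi\neq0$ almost everywhere. Rates are known for special families. Groeneboom and Jongbloed (2003) and Feuerverger, Kim and Sun (2008) treat uniform errors. Hall and Meister (2007), Meister (2008) and Delaigle and Meister (2011) treat characteristic functions that vanish periodically.

The work closest to ours is Belomestny and Goldenshluger (2021). They ask for the best achievable rate when $\varphi$ has zeros, and for an estimator attaining it. They assume that $\varphi$ is analytic in a strip and that its zeros there are real and form finitely many arithmetic progressions. In that setting they show that sufficiently many moments of $f$ restore the standard rate. For convolution powers of the uniform law they also show that moment conditions are necessary. For those powers and for binomial errors, Goldenshluger and Kim (2021) find the pointwise minimax rate under the polynomial tail bound used here. To our knowledge, the following questions have remained open.

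1. What replaces (1.1) when nothing is assumed about the zeros or the decay of $\varphi$?
2. Is there one estimation method that attains the resulting rate for all such errors?

We answer both for every $G$ with an exponential moment. We define an explicit function $\Lambda_\rho(\omega)$ that takes the place of $|\varphi(\omega)|^{-2}$ in (1.1), and we prove that the corresponding solution $\rho_n$ satisfies
$$\mathcal R_n^*[\mathscr F_{\alpha,p}]=\rho_n\,n^{o(1)}.$$
Under a doubling condition on $\varphi$ this sharpens to
$$c\rho_n/\log n\le\mathcal R_n^*[\mathscr F_{\alpha,p}]\le C\rho_n\log^2n.$$
The doubling condition holds for all finitely supported laws and all compactly supported piecewise polynomial densities.

The formula gives the $\mathbb L_2$-rates for uniform-type errors and heavy-tailed $f$. It characterizes the error distributions that allow an algebraic rate. It also shows that the principle "enough moments restore the standard rate" fails in general, because of non-real zeros that approach the real line.

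Section 2 explains the idea, and Section 3 gives the assumptions and examples. Section 4 defines $\Lambda_\rho$. The estimator and upper bounds are in Section 5, explicit rates in Section 6, and lower bounds in Section 7. Section 8 contains concluding remarks. All proofs are in the Appendix.

### 1.2 Notation

We write $\widehat u(\omega)=\int e^{i\omega x}u(x)\,dx$ and $\|u\|_{H^s}^2=\int(1+\omega^2)^s|\widehat u(\omega)|^2d\omega$. For $s>0$, $j=\lceil s\rceil-1$ and an interval $J$, the Hölder norm is
$$\|U\|_{s,J}=\max_{i\le j}\sup_J|U^{(i)}|+\sup_{\xi\ne\xi'\in J}\frac{|U^{(j)}(\xi)-U^{(j)}(\xi')|}{|\xi-\xi'|^{s-j}}.$$
We put
$$\beta=p/2,\qquad k=\lceil\beta\rceil,\qquad \eta_z=|\operatorname{Im}z|,\qquad M(\omega,r)=\max_{z\in\mathbb C,\ |z-\omega|\le r}|\varphi(z)|.$$
A multiple zero is listed according to its multiplicity, and its copies count as different elements of a set. We fix a smooth $\chi:\mathbb R\to[0,1]$ supported in $(-1,1)$ and equal to one on $[-\frac12,\frac12]$.

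## 2. General idea for estimator construction

The empirical characteristic function equals $\varphi\widehat f$ plus a noise of size $n^{-1/2}$. The tail bound makes both terms smooth. Up to logarithmic factors, $\widehat f$ is Hölder of order $p$ and the noise is Hölder of order $\beta=p/2$.

At a real zero of $\varphi$ the signal vanishes, so the noise is observed exactly. Interpolation at up to $k$ such zeros predicts the noise at a nearby frequency $\omega$. Only the prediction error then has to be divided by $\varphi(\omega)$. This differs from using the smoothness of $\widehat f$ to fill in small neighbourhoods of the zeros, an idea found in Meister (2008), which we also need.

A non-real zero $z$ behaves differently. The function $U(\xi)=1/(\xi-z)$ is the Fourier transform of a damped oscillation of length $1/\eta_z$, while $\varphi U$ has no singularity at $z$. Convolution with $G$ therefore turns a long perturbation of $f$ into a short one, which is hard to detect. Such a zero is useful for predicting the noise only to the extent that the tail bound excludes this perturbation.

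The accuracy at frequency $\omega$ is thus governed by the best set of zeros that can be used without excessive bias. The estimator does not need to find this set. It is enough to fit $\varphi\widehat f$ to the data in the Hölder norm of order $\beta$.

## 3. Distribution of measurement errors

### 3.1 Assumptions

**Assumption 1.** $\int e^{a|x|}dG(x)<\infty$ for some $a>0$.

Fix $\sigma\in(0,1/100]$ such that $100\sigma<a$ and $|\varphi(z)|\ge1/2$ for $|z|\le100\sigma$. Then $\varphi$ is analytic and bounded on the strip $|\operatorname{Im}z|\le100\sigma$. Let $Z$ be its set of zeros there, and let
$$\ell(\omega)=\min\{\sigma,\operatorname{dist}(\omega,Z)\}.$$

The next condition serves only to replace factors $n^{o(1)}$ by logarithms.

**Assumption 2.** $\sup_{\omega\in\mathbb R}M(\omega,100\sigma)/M(\omega,\sigma)<\infty$.

**Remark 1.** Suppose that $G$ is finitely supported or has a compactly supported piecewise polynomial density. Then, for some integer $\gamma\ge0$, the function $z^\gamma\varphi(z)$ equals a non-zero sum $\sum_jc_je^{ix_jz}$ plus $O(1/|z|)$ in the strip. By linear independence of the exponentials, the maximum of such a sum on intervals of length $2\sigma$ is bounded below. Hence Assumption 2 holds.

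### 3.2 Examples of distributions

**Example 1 (separated real zeros).** Let $Z_0\subset\mathbb R$ be a two-sided sequence whose gaps are bounded above and away from zero. Suppose that in some strip around $\mathbb R$
$$|\varphi(z)|\asymp(1+|z|)^{-\gamma}\operatorname{dist}(z,Z_0)^m .$$
This covers the $m$-fold convolution of a uniform law ($\gamma=m$), the law $\mathrm{Bin}(m,\frac12)$ ($\gamma=0$), and the Epanechnikov density ($m=1$, $\gamma=2$).

**Example 2 (triangular distribution).** Let $G$ have the triangular density on $[0,1]$ with mode $\mu\in(0,1)$. Then
$$\varphi(z)=\frac{2e^{i\mu z}E(z)}{\mu(1-\mu)z^2},\qquad E(z)=1-(1-\mu)e^{-i\mu z}-\mu e^{i(1-\mu)z}.$$
For rational $\mu$ this is Example 1 with $m=\gamma=2$. For irrational $\mu$ the function $\varphi$ has no real zeros.

**Example 3 (perturbed uniform distribution).** Let $G$ have density $\frac12+\lambda(x-x^3)$ on $[-1,1]$, where $0<|\lambda|\le1$. Then
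$$\varphi(z)=\frac{\sin z}{z}+4i\lambda\,\frac{(3-z^2)\sin z-3z\cos z}{z^4},$$
and again there are no real zeros.

## 4. The variance function

### 4.1 Definition

Let $\omega\in\mathbb R\setminus Z$. A *node set* at $\omega$ is a possibly empty set $S\subset Z$ of at most $k$ zeros, all satisfying $|z-\omega|\le\sigma$. Put
$$\varphi_S(\zeta)=\frac{\varphi(\zeta)}{\prod_{z\in S}(\zeta-z)},\qquad d_S=\begin{cases}\max_{z\in S}|\omega-z|,&|S|=k,\\ 1,&|S|<k,\end{cases}$$
and
$$s(\omega,S)=\frac{d_S^{\,\beta-k}}{|\varphi_S(\omega)|},\qquad b(\omega,S)=\max_{z\in S}\frac{\eta_z^{\,p+1}}{|\omega-z|}\cdot\frac{\max_{|\zeta-z|\le\eta_z}|\varphi_S(\zeta)|}{|\varphi_S(\omega)|},\tag{4.1}$$
with $b(\omega,\emptyset)=0$. Here $s$ measures the noise that remains after interpolation at $S$, and $b$ measures the resulting bias. Note that $b=0$ when all nodes are real.

For $0<\rho\le\sigma^{p+1/2}$ let
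$$\Omega=\rho^{-1/\alpha},\qquad h=\rho^{1/(p+1/2)}.$$
Up to an $\mathbb L_2$-error of order $\rho$, a density in $\mathscr F_{\alpha,p}$ has frequencies in $[-\Omega,\Omega]$ and support in $[-1/h,1/h]$.

**Definition 1.** The *variance function* is
$$\Lambda_\rho(\omega)=\begin{cases}\min\big\{s^2(\omega,S):\ b(\omega,S)\le\rho/\sqrt{\ell(\omega)}\big\},&\ell(\omega)\ge h,\\[1mm] h^p/M^2(\omega,h),&\ell(\omega)<h,\end{cases}\tag{4.2}$$
where the minimum runs over the finitely many node sets at $\omega$. We put
$$V(\rho)=\int_{-\Omega}^{\Omega}\Lambda_\rho(\omega)\,d\omega,\qquad \rho_n=\inf\big\{\rho\in(0,\sigma^{p+1/2}]:\ V(\rho)\le n\rho^2\big\}.\tag{4.3}$$

**Remark 2.** (i) If $Z$ is empty, then $\Lambda_\rho=|\varphi|^{-2}$ and we recover (1.1).

(ii) The function $\Lambda_\rho$ is even. Directly from (4.1),
$$\Lambda_\rho(\omega)\ge\frac{h^p}{M^2(\omega,h)}\ \text{ for all }\omega,\qquad \Lambda_\rho(\omega)\le\frac1{|\varphi(\omega)|^{2}}\ \text{ if }\ell(\omega)\ge h.\tag{4.4}$$
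In particular $V(\rho)<\infty$, so $\rho_n$ is defined for large $n$ and tends to zero.

(iii) On $[-20\sigma,20\sigma]$ we have $1\le\Lambda_\rho\le4$. Hence $\rho_n\ge cn^{-1/2}$.

### 4.2 The local problem

Near a given frequency, $\varphi$ is a polynomial times a zero-free factor. The next two lemmas solve the problem for polynomials.

Let $N\ge1$, and let $P$ be a monic polynomial of degree at most $N$, with $P(0)\ne0$ and all zeros in $|z|<30$. A node set for $P$ consists of at most $k$ of its zeros in $|z|\le1$. Define $P_S$, $d_S$, $s_P(S)$ and $b_P(S)$ as above, with $\varphi=P$ and $\omega=0$. The constants in both lemmas depend only on $N$ and $p$.

**Lemma 1.** For every node set $S$ and every smooth function $U$,
$$|U(0)|\le C\,s_P(S)\log(e/d_S)\,\|PU\|_{\beta,[-8,8]}+C\,b_P(S)\,\|U\|_{p,[-8,8]}.$$

**Lemma 2.** Let $d=\min\{1,\min_{P(z)=0}|z|\}$ and $0<\tau\le d^p$. There exist a node set $S$ with $b_P(S)\le\tau$ and a function $u$, with $U=\widehat u$ smooth and supported in $[-1,1]$, such that
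$$\|u\|_2^2\ge cd,\qquad \|PU\|_{H^{\beta+1/2}}\le\frac{C}{s_P(S)},\qquad |u(x)|\le\frac{C\,w(x)}{\tau\,(1+\tau d^N|x|)}.$$

Lemma 1 says what interpolation at a node set achieves. Lemma 2 supplies a perturbation showing that the best node set cannot be improved upon, whatever the configuration of the zeros.

## 5. Estimator and upper bounds on the risk

### 5.1 Estimator

Let
$$\varphi_n(\omega)=\frac1n\sum_{j=1}^ne^{i\omega Y_j}\mathbf 1\{|Y_j|\le n^{1/p}\},\qquad J_n=[-n^{1/\alpha},n^{1/\alpha}].$$
The estimator $\tilde f_n$ is any element of $\mathscr F_{\alpha,p}$ that minimizes
$$f\mapsto\|\varphi\widehat f-\varphi_n\|_{\beta,J_n}\tag{5.1}$$
to within $n^{-1/2}$. The criterion is convex and is continuous on the separable space $\mathbb L_1((1+|x|)^\beta dx)$. A measurable choice can therefore be made from a countable subset of the class. The construction involves no division by $\varphi$ and no knowledge of its zeros.

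### 5.2 Upper bounds

**Theorem 1.** Let Assumption 1 hold, and let $\alpha,p>0$.

(a) For every $\varepsilon>0$ and all large $n$, $\ \mathcal R_n[\tilde f_n;\mathscr F_{\alpha,p}]\le n^\varepsilon\rho_n$.

(b) If Assumption 2 also holds, then $\mathcal R_n[\tilde f_n;\mathscr F_{\alpha,p}]\le C\rho_n\log^2n$ for all large $n$, with $C$ independent of $n$.

## 6. Specific problem instances

We now compute $\rho_n$ in the examples of Section 3.2, all of which satisfy Assumption 2. By the lower bounds of the next section, the exponents below are the minimax exponents. Write $\|x\|$ for the distance from $x$ to the nearest integer.

**Theorem 2.** Let $\sigma$ be small enough. Then $\rho_n=n^{-\nu+o(1)}$, where $\nu$ is as follows.

(a) In Example 1,
$$\frac1\nu=2+\frac{2\gamma+1}{\alpha}+\frac{(2m-1-p)_+}{p+1/2}.$$

(b) In Example 2, suppose that for every $\varepsilon>0$ there is $c_\varepsilon>0$ with $\|l\mu\|\ge c_\varepsilon l^{-1-\varepsilon}$ for all integers $l\ge1$. Then
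$$\frac1\nu=2+\frac5\alpha+\min\Big\{\frac1{2\alpha},\frac2{2p+1}\Big\}.$$

(c) In Example 3 with $p>1$,
$$\frac1\nu=2+\max\Big\{\frac3\alpha,\ \min\Big(\frac5\alpha,\frac5{2p+1}\Big)\Big\}.$$

In (a) with $p\ne2m-1$, and in (c), we have $\rho_n\asymp n^{-\nu}$.

**Remark 3.** (i) For $m$-fold uniform errors, the threshold $2m-1$ in (a) is due to Belomestny and Goldenshluger (2021). Part (a) gives the rate below the threshold. As $p\to0$ and $\alpha\to\infty$, the exponent $2\nu$ tends to $1/(2m)$, the exponent found by Hall and Meister (2007).

(ii) The condition in (b) holds for almost every $\mu$. The standard exponent corresponds to $1/\nu=2+5/\alpha$. It is attained for rational $\mu$ once $p>3$, although $\varphi$ then has double real zeros. For almost every $\mu$ there are no real zeros, and it is attained for no $p$. Diophantine conditions also occur in Johnstone and Raimondo (2004), where they come from the periodicity of the model. Here they govern the distance from the complex zeros to the real line.

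(iii) For uniform errors and $p>1$, part (a) gives the standard rate $n^{-\alpha/(2\alpha+3)}$. After an arbitrarily small perturbation, part (c) requires $p\ge5\alpha/6-1/2$ for this rate. If $\alpha\ge2p+1$, the rate drops to $n^{-\alpha/(2\alpha+5)}$.

## 7. Lower bounds: optimality of the rate

**Theorem 3.** Let Assumption 1 hold, and let $\alpha,p>0$.

(a) For every $\varepsilon>0$ and all large $n$, $\ \mathcal R_n^*[\mathscr F_{\alpha,p}]\ge n^{-\varepsilon}\rho_n$.

(b) If Assumption 2 also holds, then $\mathcal R_n^*[\mathscr F_{\alpha,p}]\ge c\rho_n/\log n$ for all large $n$, with $c>0$ independent of $n$.

Theorems 1 and 3 identify the error distributions that allow an algebraic rate.

**Corollary 1.** Under Assumption 1, $\mathcal R_n^*[\mathscr F_{\alpha,p}]=O(n^{-c})$ for some $c>0$ if and only if there is a constant $C$ such that
$$M(\omega,1/\omega)\ge\omega^{-C}\quad\text{for all large }\omega.\tag{7.1}$$

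**Remark 4.** Condition (7.1) does not involve $\alpha$ or $p$. By the Schwarz lemma it fails if $\varphi$ has real zeros of unbounded multiplicity. An example is the Cantor distribution, for which $|\varphi(\omega)|=\prod_{j\ge1}|\cos(3^{-j}\omega)|$. It allows no algebraic rate, although its characteristic function does not even tend to zero.

## 8. Concluding remarks

1. The bounds do not match up to constants. Under Assumption 2 the gap is logarithmic. In general it is $n^{o(1)}$, so the theorems determine the exponent of the rate but do not distinguish between rates slower than every power of $n$.

2. The lower bounds carry over to classes defined by a sufficiently large bound on a moment of order less than $p$, because these contain $\mathscr F_{\alpha,p}$. In particular, no moment condition restores the standard rate in Theorem 2(b). We do not claim that $\rho_n$ is the exact rate on those larger classes.

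3. The estimator uses the parameters of the class. Adaptation, pointwise risk and the multivariate problem are not treated here.

## Appendix

### Proof of Lemma 1

Write $v=PU$, $\Pi_S(\zeta)=\prod_{z\in S}(\zeta-z)$ and $\zeta=\xi+iy$. Hölder norms are taken on $[-8,8]$. Put
$$D(z,z')=|z-z'|+\eta_z+\eta_{z'}.$$
On the disc $|\zeta-z|\le\eta_z$ we have $|\zeta-z'|\le D(z,z')$. The geometric mean of $|\zeta-z'|$ over its boundary is $\max\{|z-z'|,\eta_z\}\ge D(z,z')/4$. Hence
$$b_P(S)\asymp\max_{z\in S}\frac{\eta_z^{p+1}}{|z|}\prod_{z'\notin S}\frac{D(z,z')}{|z'|},\tag{A.1}$$
where $z'$ runs over zeros of $P$.

1°. We use pseudoanalytic extension in the sense of Dyn'kin (1993). Choose a complex-valued $\Theta\in C_c^\infty(-1,1)$ with $\int t^j\Theta(t)dt=i^j$ for $0\le j\le\lceil p\rceil$. For $|\zeta|\le4$ put
$$q^\sharp(\zeta)=\int q(\xi+yt)\Theta(t)\,dt .$$
This extension of $q$ is continuous, is smooth off $\mathbb R$, and reproduces polynomials of degree at most $\lceil p\rceil$. Let $s\in\{\beta,p\}$, and let $T_\xi q$ be the Taylor polynomial of degree $\lceil s\rceil-1$ at $\xi$. Subtracting it from $q$ gives
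$$|q^\sharp(\zeta)-T_\xi q(\zeta)|+|y|\,|\bar\partial q^\sharp(\zeta)|\le C|y|^s\|q\|_s.\tag{A.2}$$
We use $s=\beta$ for $v$ and $s=p$ for $U$, and claim that
$$|v^\sharp(\zeta)-P(\zeta)U^\sharp(\zeta)|\le C|y|^\beta\|v\|_\beta+C|y|^p\|U\|_p\prod_{z'}\big(|\zeta-z'|+|y|\big).\tag{A.3}$$
Indeed, since $v=PU$, the polynomial $T_\xi v-P\,T_\xi U$ obeys this bound on $[\xi-|y|,\xi+|y|]$. Its degree is bounded, so it obeys the same bound at $\zeta$. Now (A.2) yields (A.3).

2°. Let $\psi(\zeta)=\prod\big(1-\chi(2|\zeta-z|/\eta_z)\big)$, the product being over non-real $z\in S$. Define
$$W=\psi\,\frac{v^\sharp}{\Pi_S}+(1-\psi)P_SU^\sharp .$$
If a real zero $z$ occurs $j$ times in $S$, then $v=O(|\xi-z|^j)$, and so $v^\sharp=O(|\zeta-z|^j)$. Thus $W$ is bounded, and it is continuous except possibly at the real points of $S$. Moreover $W(0)=P_S(0)U(0)$. Off the real line,
$$\bar\partial W=\psi\,\frac{\bar\partial v^\sharp}{\Pi_S}+(1-\psi)P_S\,\bar\partial U^\sharp+\bar\partial\psi\,\frac{v^\sharp-PU^\sharp}{\Pi_S}.$$

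The support of $\psi$ lies in $\Gamma=\{\zeta:|y|\le5|\zeta-z|\text{ for all }z\in S\}$. The last two terms vanish outside the discs $\mathbb D_z=\{|\zeta-z|\le\eta_z/2\}$ around the non-real nodes. On $\mathbb D_z$ we have $|y|\asymp\eta_z$ and $|\zeta-z'|+|y|\le CD(z,z')$. Also $|\nabla\psi|\le C/\eta_z$ there, because intersecting discs have comparable radii. On $\Gamma$, the factors with $z'\in S$ in (A.3) have product at most $C|\Pi_S|$. Therefore
$$|\bar\partial W|\le C\|v\|_\beta\frac{|y|^{\beta-1}}{|\Pi_S|}\mathbf 1_\Gamma+C\|U\|_p\sum_{z\in S\setminus\mathbb R}\eta_z^{p-1}\prod_{z'\notin S}D(z,z')\,\mathbf 1_{\mathbb D_z}.\tag{A.4}$$

3°. On $|\zeta|=4$ we have $|W|\le C\|v\|_\beta$. Since $W$ is bounded and has no jump across $\mathbb R$, the Cauchy–Pompeiu formula gives
$$|W(0)|\le C\|v\|_\beta+\frac1\pi\iint_{|\zeta|\le4}\frac{|\bar\partial W|}{|\zeta|}\,d\xi\,dy .$$
On $\mathbb D_z$ we have $|\zeta|\ge|z|/2$. By (A.1), the second term of (A.4) therefore contributes at most $C|P_S(0)|\,b_P(S)\|U\|_p$.

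For the first term, consider the part of $\Gamma$ whose distance to $S\cup\{0\}$ lies in $(t/2,t]$, where $t\le4$ is dyadic. There $|y|\le5t$, so the integral of $|y|^{\beta-1}$ over this part is at most $Ct^{\beta+1}$.

- If $|S|<k$, then $|\zeta\Pi_S(\zeta)|\ge ct^{|S|+1}$, and $\sum_tt^{\beta-|S|}\le C$ because $|S|\le k-1<\beta$.
- If $|S|=k$, one of the $k+1$ points is at distance at least $d_S/2$ from $\zeta$. Hence $|\zeta\Pi_S(\zeta)|\ge ct^k(t+d_S)$. Since $0<\beta+1-k\le1$,
$$\sum_t\frac{t^{\beta+1-k}}{t+d_S}\le Cd_S^{\,\beta-k}\log(e/d_S).$$

As $d_S^{\beta-k}\ge1$, division by $|P_S(0)|$ completes the proof. ∎

### Proof of Lemma 2

We select the nodes by maximizing a weighted Vandermonde product, as in the construction of Fekete points.

1°. Let $\mathcal Z$ consist of the zeros of $P$ and $k$ auxiliary points located at $2$. The *candidates* $z_1,z_2,\dots$ are the zeros with $|z|\le1$ in order of increasing modulus, followed by the auxiliary points.

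In this proof only, replace $\eta_z=0$ by a small number $t>0$ for every real $z\in\mathcal Z$, also in the definition of $D$. We take $t$ smaller than $d$ and than every non-zero $\eta_z$. For a set $S$ of $k$ candidates and $z\in S$ put
$$e(z,S)=\frac{\eta_z^{p+1}}{|z|}\prod_{z'\in\mathcal Z\setminus S}\frac{D(z,z')}{|z'|}=e_z\prod_{z'\in S\setminus z}\frac{|z'|}{D(z,z')},\tag{A.5}$$
where $e_z>0$ does not depend on $S$.

For non-real $z$, the replacement changes $D(z,z')$ by a factor of at most two, and each auxiliary point contributes a factor in $[\frac12,3]$. So, if $S_0$ denotes $S$ without its auxiliary points, (A.1) gives
$$b_P(S_0)\le C_1\max_{z\in S}e(z,S).$$
Let $\tau_1=\tau/(C_1C_2)$, where $C_2=C_2(k)$ is specified in step 3°. Choose $t$ so small that $e(z,S)<\tau_1$ whenever $z$ is real.

2°. Let $i$ be the least index such that some $k$-subset $S$ of $\mathcal C=\{z_1,\dots,z_i\}$ satisfies $\max_{z\in S}e(z,S)\le\tau_1$. It exists because the auxiliary points form such a set. Multiply $e_{z_i}$ by a factor at least one, and denote the resulting quantities in the last expression of (A.5) by $e^*_z$ and $e^*(z,S)$. By continuity and the minimality of $i$, the factor can be chosen so that
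$$\min_{S\subset\mathcal C,\ |S|=k}\ \max_{z\in S}e^*(z,S)=\tau_1.\tag{A.6}$$

Let $T$ be a $(k-1)$-subset of $\mathcal C$ maximizing
$$\Phi(T)=\prod_{z\in T}\frac{|z|}{e_z^*}\prod_{\{z,z'\}\subset T}D(z,z').$$
For any $k$-set $S$, the ratio $\Phi(S\setminus z)/e^*(z,S)$ is the same for all $z\in S$. The maximality of $T$ and (A.6) therefore give
$$e^*(z,T\cup z)=\max_{z'\in T\cup z}e^*(z',T\cup z)\ge\tau_1,\qquad z\in\mathcal C\setminus T.\tag{A.7}$$

3°. Let $S^*$ attain the minimum in (A.6). For $z\in S^*\cup T$, taken in order of increasing $\eta_z$, choose a point $\zeta_z$ with $|\zeta_z-z|\le\eta_z/2$ at distance at least $\eta_z/(8k)$ from all points chosen before. This is possible because there are fewer than $2k$ points. Then $|\zeta_z|\asymp|z|$ and $|\zeta_z-\zeta_{z'}|\asymp D(z,z')$, with constants depending only on $k$.

Apply Lagrange's formula at the points $\zeta_z$, $z\in S^*$, to $Q(\zeta)=\prod_{z'\in T}(1-\zeta/\zeta_{z'})$. This yields
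$$1=Q(0)\le C\sum_{z\in S^*\setminus T}\ \prod_{z'\in T}\frac{D(z,z')}{|z'|}\prod_{z'\in S^*\setminus z}\frac{|z'|}{D(z,z')}=C\sum_{z\in S^*\setminus T}\frac{e^*(z,S^*)}{e^*(z,T\cup z)}.$$
Hence some $z^\circ\in\mathcal C\setminus T$ has $e^*(z^\circ,T\cup z^\circ)\le C_2\tau_1$. Let $S$ be $T\cup z^\circ$ without its auxiliary points. Since $e\le e^*$, the equality in (A.7) shows that $b_P(S)\le C_1C_2\tau_1=\tau$.

4°. Let $\delta=\min\{|z_i|,1\}$, so that $\delta\ge d$. Let $\mathcal W$ be the set of zeros with $|z|<\delta$ that are not in $T$. They precede $z_i$ in the list, so (A.7) gives
$$e(z,T\cup z)\ge\tau_1,\qquad z\in\mathcal W.\tag{A.8}$$
In particular they are non-real. Define
$$U(\xi)=\chi(\xi/\delta)\prod_{z\in\mathcal W}(1-\xi/z)^{-1}.$$
For $|\xi|\le d/2$ we have $|U|\ge(2/3)^N$, which proves the first assertion.

Next, $PU=P(0)\chi(\xi/\delta)\prod_{z\notin\mathcal W}(1-\xi/z)$. Every zero outside $\mathcal W$ lies in $T$ or has $|z|\ge\delta$. By scaling,
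$$\|PU\|_{H^{\beta+1/2}}\le C\delta^{-\beta}|P(0)|\prod_{z\in T\cap S}\frac{\delta}{|z|}.$$
We compare this with $1/s_P(S)=|P(0)|\,d_S^{k-\beta}/\prod_{z\in S}|z|$. If $|S|<k$, then $z_i$ is auxiliary and $\delta=d_S=1$. If $|S|=k$, then $|z^\circ|\le d_S\le\delta$, so
$$d_S^{k-\beta}/|z^\circ|\ge d_S^{k-1-\beta}\ge\delta^{k-1-\beta}.$$
In both cases the second assertion follows.

5°. For $|\xi|\le\delta$ let $m(\xi)=\min\{\delta,\operatorname{dist}(\xi,\mathcal W)\}$ and $R(\xi)=\prod_{z\in\mathcal W}|z|/|\xi-z|$. We claim that
$$R(\xi)\le Cm^p(\xi)/\tau,\qquad m(\xi)\ge c\tau d^N.\tag{A.9}$$
If $m(\xi)=\delta$, then $R\le1$, and both bounds follow from $\tau\le d^p\le\delta^p$.

Otherwise let $z\in\mathcal W$ be nearest to $\xi$, so that $m(\xi)=|\xi-z|\ge\eta_z$. For $z'\in\mathcal W\setminus z$ we have $D(z,z')\le4|\xi-z'|$. For $z'\notin\mathcal W\cup T$ we have $D(z,z')\le4|z'|$. Thus (A.8) gives
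$$\tau\le C\,\frac{\eta_z^{p+1}}{|z|}\prod_{z'\in\mathcal W\setminus z}\frac{|\xi-z'|}{|z'|}=\frac{C\eta_z^{p+1}}{m(\xi)R(\xi)}.$$
The last expression yields the first bound in (A.9). The middle one is at most $C\eta_zd^{-N}$, which yields the second.

It follows that $|U^{(j)}|\le C_j\tau^{-1}m^{p-j}$ for all $j$. The function $m$ is 1-Lipschitz, and $|\{m\le\lambda\}|\le C\lambda$ for every $\lambda>0$. Take a smooth Whitney partition of unity on intervals of length comparable to $m$. It has a bounded number of pieces at each dyadic length $\lambda\in[c\tau d^N,1]$. Integrating by parts on each piece gives
$$|u(x)|\le C\tau^{-1}\sum_\lambda\lambda^{p+1}(1+\lambda|x|)^{-p-2}.$$
The sum is at most $Cw(x)$, and also at most $C(\tau d^N)^{-1}|x|^{-p-2}$. This proves the third assertion. ∎

### Reduction to polynomials

The following facts are used in the proofs of Theorems 1 and 3. In both proofs $\rho\ge cn^{-1/2}$, so $\Omega$ and $1/h$ are bounded by powers of $n$.

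1°. Given $r\in(0,\sigma]$ and $K\ge1$, call $\omega$ *regular* if $M(\omega,100r)\le KM(\omega,r)$. At a regular point write
$$\varphi(\omega+r\zeta)=\kappa P(\zeta)F(\zeta),\qquad F(0)=1,\tag{A.10}$$
where $\kappa$ is a constant and $P$ is the monic polynomial formed from the zeros in $|\zeta|<30$.

Let $\zeta_0$ maximize the modulus of the left side on $|\zeta|\le1$. Jensen's formula about $\zeta_0$ gives $\deg P\le N$ for some $N=N(K)\ge1$. The maximum principle on $|\zeta|\le100$ gives $|F|\le K|F(\zeta_0)|$. Harnack's inequality for $\log(K|F(\zeta_0)|/|F|)$ then shows that $|F|\asymp1$ on $|\zeta|\le20$, with constants depending only on $K$.

Let $S$ be a node set within distance $r$ of $\omega\notin Z$, and identify it with its rescaled image. Then
$$r^\beta s_P(S)\le|\kappa|\,s(\omega,S)\le s_P(S),\qquad b(\omega,S)\asymp r^p\,b_P(S).\tag{A.11}$$

2°. For the statements (b) we take $r=\sigma$, and all points are regular. For the statements (a) we take $r=n^{-\varepsilon}$ with $0<\varepsilon<1/4$, and consider the condition
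$$M(\omega,r)\ge1/n\quad\text{for all }|\omega|\le\Omega.\tag{A.12}$$
By the three circles theorem, $\log M(\omega,r)$ is convex in $\log r$. So (A.12) implies
$$\log\frac{M(\omega,100r)}{M(\omega,r)}\le\log100\cdot\frac{\log(Cn)}{\log(100\sigma/r)}.$$
For large $n$, all points of $[-\Omega,\Omega]$ are then regular with $K=K(\varepsilon)$.

We write $X\lesssim Y$ if $X\le Cr^{-q}Y$, where **$q$ depends only on $p$**, while $C$ may depend on $G,\sigma,\alpha,p,A,B,K$ and $\varepsilon$. Since $\varepsilon$ is arbitrary, it suffices to prove the bounds in the statements (b) with $\lesssim$ in place of constants.

If all points of $[-\Omega,\Omega]$ are regular, then every subinterval $J$ of length at most one satisfies
$$\int_J\frac{d\omega}{\max\{\ell(\omega),h\}}\lesssim\log n.\tag{A.13}$$
Indeed, on each piece of length $r$ the integrand is at most $1/r$ plus $N$ terms of the form $1/\max\{|\omega-z|,h\}$.

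### Proof of Theorem 1

Choose $\rho\in[\rho_n,2\rho_n]$ with $V(\rho)\le n\rho^2$. The class is bounded in $\mathbb L_2$, so there is nothing to prove if $\rho\gtrsim1$. We may therefore assume that $h\le r/2$.

In case (a), condition (A.12) then holds. Otherwise (4.4) would give $V(\rho)\ge\frac r2h^pn^2\ge cn^{3/2-\varepsilon}>n\rho^2$. So all points of $[-\Omega,\Omega]$ are regular. As before, we may further assume that $h\le r/N$.

1°. *The noise.* Let $\Delta_n=\|\varphi_n-\varphi\widehat f\|_{\beta,J_n}$. Uniformly over the class, $\mathbb P(|Y|>t)\le Ct^{-p}$. Hence
$$\mathbb E(1+|Y|)^{2\beta}\mathbf 1\{|Y|\le n^{1/p}\}\le C\log n,\qquad \mathbb E(1+|Y|)^\beta\mathbf 1\{|Y|>n^{1/p}\}\le Cn^{-1/2}.$$
Since $\|e^{i\cdot y}\|_{\beta,\mathbb R}\le C(1+|y|)^\beta$, the truncation contributes at most $Cn^{-1/2}$ to $\Delta_n$.

Up to a factor of two, the norm is a supremum of linear functionals, namely values of derivatives and Hölder quotients. On $e^{i\cdot y}$ with $|y|\le n^{1/p}$, these functionals are Hölder continuous in their parameters $\xi$ or $\xi<\xi'$, with constants polynomial in $n$. So $n^C$ of them determine the supremum to within $1/n$. Applied to $\varphi_n-\mathbb E\varphi_n$, each is an average of independent centred variables that are bounded by $C\sqrt n$ and have variance at most $C\log n$. Bernstein's inequality and a union bound give
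$$\mathbb E_f\Delta_n^2\le Cn^{-1}\log^2n.\tag{A.14}$$

2°. *The tails.* Let $u=\tilde f_n-f$, so that $|u|\le Bw$. Let $U$ be the Fourier transform of $u\mathbf 1\{|x|\le n^{1/p}\}$. The discarded part has $\mathbb L_2$-norm at most $C\rho$, and norm at most $Cn^{-1/2}$ in $\mathbb L_1((1+|x|)^\beta dx)$. The definition of $\tilde f_n$ therefore gives
$$\|\varphi U\|_{\beta,J_n}\le2\Delta_n+Cn^{-1/2}.\tag{A.15}$$
With $I_j=[j-1,j+2]$ we also have
$$\sum_{j\in\mathbb Z}\|U\|_{p,I_j}^2\le C\log^2n.\tag{A.16}$$

To see this, split $U$ into $O(\log n)$ terms $U_t$, $t=1,2,4,\dots$, coming from $t/2<|x|\le t$ (from $|x|\le1$ when $t=1$). Then $\|U_t^{(i)}\|_2\le Ct^{i-p-1/2}$. The inequality $\sum_j\sup_{I_j}|q|^2\le C\|q\|_2(\|q\|_2+\|q'\|_2)$ gives
$$\sum_j\sup_{I_j}|U_t^{(i)}|^2\le Ct^{2i-2p}.$$
Moreover $\|U_t\|_{p,I_j}\le C\sum_{i\le\lceil p\rceil}t^{p-i}\sup_{I_j}|U_t^{(i)}|$. Thus $\sum_j\|U_t\|^2_{p,I_j}\le C$, and (A.16) follows from the triangle inequality.

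3°. *Frequencies close to zeros.* We use the Logvinenko–Sereda theorem (see Kovrijkine, 2001) in the following form. Suppose that a measurable set $\mathcal G$ contains at least half of every interval of length $L$, and that $q\in\mathbb L_2$ is supported in $[-T,T]$. Then $\|\widehat q\|_2\le C\|\widehat q\|_{\mathbb L_2(\mathcal G)}$, where $C$ depends only on $LT$.

Let $\mathcal G_0=\{|\omega|\le\Omega:\ell(\omega)\ge h\}$ and $\mathcal G=\mathcal G_0\cup\{|\omega|>\Omega\}$. Consider an interval of length $4Nh$ that meets $[-\Omega,\Omega]$. At most $N$ zeros lie within distance $h$ of it, so at most half of it lies outside $\mathcal G$.

Apply the theorem to $q=u\mathbf 1\{|x|\le1/h\}$. We have $\|u-q\|_2\le Ch^{p+1/2}=C\rho$ and $\|\widehat u\|_{\mathbb L_2(|\omega|>\Omega)}\le C\Omega^{-\alpha}=C\rho$. Hence
$$\|u\|_2^2\le C\rho^2+C\int_{\mathcal G_0}|U(\omega)|^2d\omega.\tag{A.17}$$

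4°. *The remaining frequencies.* Fix $\omega\in\mathcal G_0$. Let $S$ attain the minimum in (4.2), and let $S_0=\{z\in S:|z-\omega|\le r\}$. Then $s(\omega,S_0)\le r^{-k}s(\omega,S)$. Also $b(\omega,S_0)\le3^kb(\omega,S)$, because $|\zeta-z'|\le3|\omega-z'|$ whenever $|\zeta-\omega|\le2r$ and $z'\in S\setminus S_0$.

Apply Lemma 1 with the node set $S_0$ to the function $F(\xi)U(\omega+r\xi)$. By (A.10) and (A.11),
$$|U(\omega)|\lesssim\sqrt{\Lambda_\rho(\omega)}\,\log n\;\|\varphi U\|_{\beta,J_n}+\frac{\rho}{\sqrt{\ell(\omega)}}\,\|U\|_{p,[\omega-1,\omega+1]}.$$
Square this and integrate over $\mathcal G_0$. Using (A.13)–(A.17), we obtain
$$\mathbb E_f\|u\|_2^2\lesssim\rho^2+n^{-1}V(\rho)\log^4n+\rho^2\log^3n\lesssim\rho_n^2\log^4n .\qquad∎$$

### Proof of Theorem 2

In each case it suffices to find the order of $V(\rho)$ as $\rho\to0$.

**Proof of statement (a).** For small $\sigma$, a node set consists of copies of a single real zero, so $b=0$. Using as many copies as possible gives
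$$\Lambda_\rho(\omega)\asymp(1+|\omega|)^{2\gamma}\ell(\omega)^{-(2m-p)_+}\quad\text{if }\ell(\omega)\ge h.$$
If $\ell(\omega)<h$, then $\Lambda_\rho(\omega)\asymp(1+|\omega|)^{2\gamma}h^{p-2m}$. Hence $V(\rho)\asymp\Omega^{2\gamma+1}h^{-(2m-1-p)_+}$, with an additional factor $\log(1/h)$ when $p=2m-1$.

**Proof of statement (b).** 1°. Let $\delta_l=\|l\mu\|$ for $l\ge1$. We have
$$E(2\pi l+\zeta)=e^{-2\pi i\mu l}\big[E(\zeta)-(1-e^{2\pi i\mu l})\big],\qquad E(\zeta)=\tfrac12\mu(1-\mu)\zeta^2+O(|\zeta|^3).$$
On the real line,
$$\operatorname{Re}E(\omega)=(1-\mu)(1-\cos\mu\omega)+\mu\big(1-\cos((1-\mu)\omega)\big)\ge c\operatorname{dist}^2(\omega,2\pi\mathbb Z).$$
It follows that $|\varphi(2\pi l+t)|\asymp l^{-2}(t^2+\delta_l)$ for $|t|\le\pi$.

Since $E'$ is bounded in the strip, zeros sufficiently close to $\mathbb R$ occur only near points $2\pi l$ with $\delta_l$ small. By Rouché's theorem, a fixed neighbourhood of such a point contains exactly two zeros $2\pi l+\zeta_\pm$. Because $1-e^{2\pi i\mu l}=\pm2\pi i\delta_l(1+O(\delta_l))$, they satisfy
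$$|\zeta_\pm|\asymp|\operatorname{Im}\zeta_\pm|\asymp\sqrt{\delta_l}.$$
In that neighbourhood, $|\varphi(2\pi l+\zeta)|\asymp l^{-2}|\zeta-\zeta_+||\zeta-\zeta_-|$.

2°. Let $\omega=2\pi l+t$ with $|t|\le\pi$, and let $V_l$ be the integral of $\Lambda_\rho$ over these $\omega$. If $\ell(\omega)\ge h$, then $t^2+\delta_l\ge ch^2$ and $\Lambda_\rho\le|\varphi|^{-2}$. If $\ell(\omega)<h$, then $t^2+\delta_l\le Ch^2$ and $M(\omega,h)\ge cl^{-2}h^2$. In both cases $\Lambda_\rho(\omega)\le Cl^4(t^2+\delta_l+h^2)^{-2}$. Hence
$$V_l\le Cl^4(\delta_l+h^2)^{-3/2}.$$

Now suppose that $C_0h^2\le\delta_l\le c_0$ and $|t|\le\sqrt{\delta_l}$. Then $\ell(\omega)\asymp\sqrt{\delta_l}$, and every non-empty node set has $b(\omega,S)\asymp\delta_l^{p/2}$. For large $C_0$ this exceeds $\rho/\sqrt{\ell(\omega)}$. So $\Lambda_\rho=|\varphi|^{-2}$ at these points, and
$$V_l\ge cl^4\delta_l^{-3/2}.$$

3°. The points $l\mu$ modulo one, $0\le l\le\Omega$, are $c\Omega^{-1-\varepsilon}$-separated. Therefore
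$$V(\rho)\le C\Omega^4\sum_{j\ge1}(j\Omega^{-1-\varepsilon}+h^2)^{-3/2}\le C\Omega^{5+2\varepsilon}\min\{\Omega^{1/2},h^{-1}\}.$$

For the converse, Dirichlet's theorem gives a reduced fraction $j/q$ with $q\le\Omega/40$ and $|q\mu-j|\le C/\Omega$. The hypothesis forces $q\ge c\Omega^{1-\varepsilon}$. Hence the points $l\mu$ with $\Omega/20\le l\le\Omega/10$ are $C\Omega^{-1+\varepsilon}$-dense modulo one. Put $\delta=C_0\max\{h^2,\Omega^{-1+\varepsilon}\}$ with $C_0$ large. At least $c\delta\Omega^{1-\varepsilon}$ of these indices satisfy $\delta\le\delta_l\le2\delta$, so $V(\rho)\ge c\Omega^{5-\varepsilon}\delta^{-1/2}$. Altogether,
$$V(\rho)=\Omega^{5+o(1)}\min\{\Omega^{1/2},h^{-1}\}.$$

**Proof of statement (c).** In the strip, $z\varphi(z)=(1+O(1/z))\sin z-12i\lambda z^{-2}\cos z$. So the zeros with large positive real part are
$$z_l=\pi l+12i\lambda(\pi l)^{-2}+O(l^{-3}),$$
and $|\varphi(z)|\asymp l^{-1}|z-z_l|$ for $|\operatorname{Re}z-\pi l|\le\pi/2$. Any bounded range of frequencies contributes $O(1)$ to $V$.

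Write $\eta_l=\eta_{z_l}\asymp l^{-2}$, and let $V_l$ be the integral of $\Lambda_\rho$ over $|\omega-\pi l|\le\pi/2$. On this interval $\Lambda_\rho\le Cl^2|\omega-z_l|^{-2}$, and near its ends $\Lambda_\rho\asymp l^2$. Thus $cl^2\le V_l\le Cl^4$. The only possible non-empty node set is $\{z_l\}$, and it has $b\asymp\eta_l^{p+1}/\ell(\omega)$.

If $\eta_l\ge C_0h$, this set violates the constraint in (4.2) when $|\omega-\operatorname{Re}z_l|\le\eta_l$. Hence $V_l\asymp l^2/\eta_l\asymp l^4$.

If $\eta_l\le c_0h$, it satisfies the constraint whenever $h\le|\omega-z_l|\le\sigma$. Then $\Lambda_\rho\le Cl^2\max\{\ell,h\}^{-(2-p)_+}$, and $V_l\asymp l^2$ because $p>1$.

Summing over $l$ gives $V(\rho)\asymp\Omega^3+\min\{\Omega,h^{-1/2}\}^5$. ∎

### Proof of Theorem 3

Take $\rho=\rho_n/2$, so that $V(\rho)>n\rho^2$. For a complex-valued function $u$ put
$$I(u)=\int\frac{|G*u|^2}{w}\asymp\|\varphi\widehat u\|^2_{H^{\beta+1/2}}.$$

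1°. *Reduction to perturbations.* We use a variant of Assouad's method (Tsybakov, 2009, Chapter 2). Let $u_1,\dots,u_L$, with $L\le n^C$, be non-zero functions whose Fourier transforms are smooth and have disjoint compact supports in $(0,2\Omega]$. Suppose that for some $H\ge1$
$$|u_j(x)|\le\frac{H\|u_j\|_2}{\rho}\,\frac{w(x)}{1+n^{-C}|x|},\qquad \sum_j\frac{\|u_j\|_2^2}{I(u_j)}\ge\frac{n\rho^2}{H^2}.\tag{A.18}$$
We claim that $\mathcal R_n^*[\mathscr F_{\alpha,p}]\ge c\rho/(H\sqrt{\log n})$.

Both conditions are unchanged when each $u_j$ is multiplied by a positive number. Normalize so that all $I(u_j)$ are equal and
$$\sum_j\|u_j\|_2^2=\frac{c_0^2\rho^2}{H^2\log n},$$
where $c_0$ is small. Then $I(u_j)\le c_0^2/n$ and $\sum_j|u_j(x)|^2\le c_0^2w^2(x)/\log n$.

For $\theta\in\{-1,1\}^L$ put $v_\theta=\sum_j\theta_j\operatorname{Re}u_j$ and $f_\theta=f_0+v_\theta$. The functions $\operatorname{Re}u_j$ are orthogonal, have integral zero, and have squared norms $\|u_j\|_2^2/2$. Also $\|v_\theta\|_{H^\alpha}\le Cc_0\Omega^\alpha\rho\le A/2$.

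Let $\mathcal E$ be the set of $\theta$ with $|v_\theta|\le f_0/2$ everywhere. For such $\theta$ we have $f_\theta\in\mathscr F_{\alpha,p}$. We show that $\mathcal E$ contains at least three quarters of all sign vectors. For $|x|>n^{C'}$ with $C'$ large, the inequality holds for every $\theta$ by (A.18). On $|x|\le n^{C'}$ we have $|v_\theta'|\le C\Omega^{3/2}$, so it suffices to have $|v_\theta|\le f_0/4$ on a grid of polynomial size. For uniformly random $\theta$, Hoeffding's inequality bounds the probability of failure at one point by $2n^{-c/c_0^2}$. For small $c_0$ a union bound applies.

Fix $j$, and let $\theta'$ be $\theta$ with its $j$th sign changed. For at least half of all $\theta$, both $\theta$ and $\theta'$ lie in $\mathcal E$. Since $G*f_0\ge cw$, such a pair satisfies
$$\int\frac{(G*f_{\theta'}-G*f_\theta)^2}{G*f_\theta}\le CI(u_j)\le\frac{Cc_0^2}{n}.$$
So the two error probabilities of any test between them sum to at least $1/2$. Given an estimator $\tilde f$, let $\tilde\theta_j$ be the sign of $\langle\tilde f-f_0,\operatorname{Re}u_j\rangle$. Then
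$$\|\tilde f-f_\theta\|_2^2\ge\tfrac12\sum_j\|u_j\|_2^2\,\mathbf 1\{\tilde\theta_j\ne\theta_j\}.$$
Averaging over $\theta\in\mathcal E$ proves the claim.

2°. *Wave packets.* For $0<t\le\sigma$ let $\widehat u(\xi)=\chi(2(\xi-\omega)/t)$. Scaling and Cauchy's estimates for $\varphi$ give
$$\|u\|_2^2\asymp t,\qquad I(u)\le Ct^{-p}M^2(\omega,t),\qquad |u(x)|\le\frac{C\|u\|_2}{t^{p+1/2}}\,\frac{w(x)}{1+t|x|}.\tag{A.19}$$

Suppose that in case (a) condition (A.12) fails at some $\omega$. By symmetry and the choice of $\sigma$, we may take $\omega>100\sigma$. The single packet with $t=r$ has $\|u\|_2^2/I(u)\gtrsim n^2$ and satisfies (A.18) with $H\lesssim1$. This proves the theorem in that case. From now on all points of $[-\Omega,\Omega]$ are regular.

3°. *A perturbation at each frequency.* Put $\ell_h=\max\{\ell,h\}$. For each $\omega\in[10\sigma,\Omega]$ we construct $u_\omega$, with $\widehat u_\omega$ supported in $[\omega-\sigma,\omega+\sigma]$, that satisfies the first condition in (A.18) with $H\lesssim1$ and
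$$\frac{\|u_\omega\|_2^2}{I(u_\omega)}\gtrsim\ell_h(\omega)\Lambda_\rho(\omega).\tag{A.20}$$

If $\ell(\omega)<h$, take the packet (A.19) with $t=h$, and recall that $h^{p+1/2}=\rho$.

If $\ell(\omega)\ge h$, apply Lemma 2 to the polynomial in (A.10), with $\tau=c\rho/\sqrt{\ell(\omega)}$ and $c$ small. This is allowed because $d\ge\ell(\omega)$ and $\rho\le\ell(\omega)^{p+1/2}$. By (A.11), the resulting node set $S$ satisfies the constraint in (4.2). Define $\widehat u_\omega(\xi)=U((\xi-\omega)/r)$.

Then $\|u_\omega\|_2^2\gtrsim\ell(\omega)$, so $1/\tau\lesssim\|u_\omega\|_2/\rho$. Together with $r\tau d^N\ge n^{-C}$, the third assertion of the lemma gives the first condition in (A.18). The derivatives of $F$ are bounded on $[-2,2]$, so
$$I(u_\omega)\lesssim\frac{|\kappa|^2}{s_P^2(S)}\le\frac1{s^2(\omega,S)}\le\frac1{\Lambda_\rho(\omega)}.$$
This proves (A.20).

4°. *Summation.* Split $[10\sigma,\Omega]$ into consecutive intervals of length between $\sigma$ and $2\sigma$. In the $j$th interval choose $\omega_j$ at which $\ell_h\Lambda_\rho$ is at least half of its supremum there. By Remark 2 and (A.13),
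$$n\rho^2<V(\rho)\le C\int_{10\sigma}^\Omega\Lambda_\rho(\omega)\,d\omega\lesssim\log n\sum_j\ell_h(\omega_j)\Lambda_\rho(\omega_j).$$
Keep the residue class of $j$ modulo four with the largest sum. The corresponding functions $\widehat u_{\omega_j}$ have disjoint supports. By (A.20), condition (A.18) holds with $H\lesssim\sqrt{\log n}$. Step 1° now gives $\mathcal R_n^*[\mathscr F_{\alpha,p}]\gtrsim\rho_n/\log n$. ∎

### Proof of Corollary 1

By Theorems 1(a) and 3(a), we may replace the minimax risk by $\rho_n$.

Assume (7.1). We first show that $M(\omega,h/2)\ge\rho^C$ for $0\le\omega\le\Omega$ and small $\rho$. For bounded $\omega$ this follows from analyticity. For large $\omega$ with $1/\omega\le h/2$ it is immediate. In the remaining case, (7.1) bounds the average slope of $\log M(\omega,r)$, as a function of $\log r$, over $1/\omega\le r\le\sigma$. By convexity the same bound holds over $h/2\le r\le1/\omega$, and the claim follows.

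If $\ell(\omega)\ge h$, Harnack's inequality for $\log(C/|\varphi|)$ on the disc of radius $h$ then gives $|\varphi(\omega)|\ge\rho^{C}$. By (4.2) and (4.4), $V(\rho)\le\rho^{-C}$. Hence $\rho_n=O(n^{-c})$.

If (7.1) fails, there are $\omega_j\to\infty$ with $M(\omega_j,1/\omega_j)\le\omega_j^{-j}$. Put $n=\lfloor\omega_j^j\rfloor$. For large $j$ and every $\rho\le\omega_j^{-(\alpha+p+1)}$ we have $\Omega\ge\omega_j$ and $h\le1/(2\omega_j)$. Then (4.4) gives
$$V(\rho)\ge\tfrac12h^p\omega_j^{2j-1}>n\rho^2 .$$
So $\rho_n\ge\omega_j^{-(\alpha+p+1)}=n^{-o(1)}$ along this sequence. ∎
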